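\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{A direct proof of the equivariant Fr{\o}yshov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant Fr{\o}yshov inequality of Baraglia and Hekmati for finite group actions on $4$-manifolds bounded by rational homology spheres. We represent the Conley index of each boundary component by the orbit segments of a fixed length which stay in a ball. In this model the approximate Seiberg--Witten equations give an explicit proper map relating the two ends of a cobordism, and the inequality is read off from the leading term of one polynomial identity. No existence theorem for index pairs adapted to the $4$-manifold is needed, nor Spanier--Whitehead duality, nor a stable homotopy category.
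\end{abstract}


\maketitle

\section{Introduction}

In this paper we give a simpler proof of the equivariant Fr{\o}yshov inequality of Baraglia and Hekmati \cite[Theorems 1.5 and 4.1]{bh}. We begin with the setting. Let a finite group $G$ act on a rational homology $3$-sphere $Y$, preserving the orientation and the isomorphism class of a spin$^c$-structure $\s$. The lifts of elements of $G$ to the spinor bundle which preserve a flat reference connection form an extension $G_\s$ of $G$ by $S^1$. When the extension is trivial, $S^1 \times G$ acts on the Conley index $I$ of Manolescu's finite dimensional approximation to the Seiberg--Witten flow \cite{man}. Restriction to the $S^1$-fixed points is then a map
\[
\widetilde{H}^*_{S^1 \times G}(I) \to \widetilde{H}^*_{S^1 \times G}(I^{S^1}) \cong H^*_G[U],
\]
where $H^*_G = H^*(BG)$. Up to a normalising constant, the invariant $\delta_{G,c}(Y,\s)$ is the least degree in $U$ of a polynomial in the image with leading coefficient $c \in H^*_G$.

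\subsection{Main result}

Cohomology has coefficients in a field $\mathbb{F}$. As in \cite{bh}, we require $\mathbb{F} = \mathbb{Z}/2\mathbb{Z}$ unless $G$ has odd order. For a spin$^c$ $4$-manifold we write $\delta(W,\s) = (c_1(\s)^2 - \sigma(W))/8$.

\begin{theorem}[Baraglia--Hekmati]\label{thm:main}
Let $W$ be a compact, oriented, smooth $4$-manifold with $b_1(W)=0$ whose boundary components are rational homology spheres. Let $G$ act smoothly on $W$, preserving the orientation, each boundary component and a spin$^c$-structure $\s$ for which $G_\s$ is trivial. Let $H^+ \subseteq H^2(W;\R)$ be a $G$-invariant maximal positive definite subspace, with Euler class $e \in H_G^{b_+(W)}$. The following hold for every $c \in H^*_G$ with $ce \neq 0$.
\begin{itemize}
\item[(1)] When $\partial W = Y$ is connected,
\[
\delta(W,\s) \le \delta_{G,c}(Y,\s) \quad \text{and} \quad \delta_{G,ce}(\overline{Y},\s) \le \delta(\overline{W},\s).
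\]
\item[(2)] When $\partial W = \overline{Y}_1 \cup Y_2$ has two components,
\[
\delta_{G,ce}(Y_1,\s) + \delta(W,\s) \le \delta_{G,c}(Y_2,\s).
\]
\end{itemize}
\end{theorem}

{\bf The idea of the proof.} Let $\varphi_t$ be the approximate flow and let $R$ and $T$ be large. The Conley index is the one-point compactification of
\[
O = \{ y \; | \; \|\varphi_t (y)\| \le R \text{ for } -T \le t \le 0, \ \ \|\varphi_t (y)\| < R \text{ for } 0 \le t \le T \}.
\]
Consider an approximate solution on $W$ with an orbit segment of length $2T$ attached at each end, everything having norm at most $R$. A compactness argument shows that the norm is strictly less than $R$ on $W$ and on the inner half of each segment. On this middle part we may therefore regard the bound as either an open or a closed condition. The first reading shows that the approximate solutions form an open subset of $O_1 \times E$, for a vector space $E$. The second shows that they map properly to $\Delta \times O_2$, for an open ball $\Delta$. Hence compactly supported cohomology classes can be carried from $O_2$ to $O_1$. On the $S^1$-fixed points the map is affine, and its cokernel $H^+$ supplies the factor $e$.

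{\bf Quoted results.} We take the definition of $\delta_{G,c}$ from \cite{bh}, together with the Conley index theory on which it rests. Beyond this and standard algebraic topology, we use two non-equivariant facts, stated in Section \ref{sec:equations}: the index theorem for the linearised equations and the a priori bound for exact solutions. Everything concerning finite dimensional approximation on $W$ is proved here.

\subsection{Comparison with other works}

The proof in \cite{bh} has three stages. First, the construction of the relative Bauer--Furuta map by Manolescu and Khandhawit \cite{man,kha} is repeated equivariantly. Besides the two facts just mentioned, this needs a convergence theorem for approximate solutions and a theorem producing an index pair which contains two prescribed compact sets \cite[Theorem 4]{man}. Second, the incoming end is moved to the domain by equivariant Spanier--Whitehead duality for Conley indices, based on \cite{cor}, inside a stable category built for the group $G_\s$. Third, a Borsuk--Ulam argument is applied to each of three stable maps. Later work on finite group actions, such as \cite{mon,kpt}, also goes through the relative Bauer--Furuta map, and the detailed construction of cobordism maps in \cite{kls} uses both adapted index pairs and duality.

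The present proof keeps a convergence argument (Proposition \ref{prop:strict}) and the final comparison of Euler classes, which comes from \cite{bf,bar,bh}. The index pair theorem, the duality theorem and the stable category are all replaced by the elementary Lemma \ref{lem:pair}, and the three inequalities are proved at once. We do not show that our map is independent of choices, since the inequality does not require it.

Several ingredients are borrowed. The index pair of Lemma \ref{lem:pair} is due to Benci \cite{ben}. Our map is modelled on Salamon's flow map between two index pairs \cite[Lemma 4.7]{sal}, with $W$ inserted in the middle of the orbit. Treating such maps as proper maps with open domain is the viewpoint of Morita \cite{mor}. Matching the incoming end by a difference of two vectors follows the explicit duality maps of \cite{man2,kls}; see also the treatment of cobordisms by Sasahira--Stoffregen \cite{ss}. Proposition \ref{prop:strict} is a version of the convergence results of \cite{man,kha}, and approximate trajectories of finite length occur in \cite{kls}. Our contribution is the observation that, with Benci's pair at both ends, this convergence statement already gives the cobordism map, by a formula which can be evaluated directly on the fixed points.

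\subsection{Structure of the paper}

Section \ref{sec:delta} sets up the model of the Conley index and states the definition of $\delta_{G,c}$ in terms of it. Section \ref{sec:cobordism} contains the analysis on $W$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Equivariant $\delta$-invariants}\label{sec:delta}

\subsection{Cohomology with compact supports}

Put $\Gb = S^1 \times G$, so that $H^*_{\Gb} = H^*_G[U]$. Each representation $E$ of $\Gb$ that we meet splits as $E_\R \oplus E_\C$, where $S^1$ acts trivially on $E_\R$ and by scalars on $E_\C$. For finite dimensional $E$ we write $\rk E = \dim_\C E_\C$. The Euler class
\[
e(E_\C) = U^{\rk E} + c_1 U^{\rk E - 1} + \cdots
\]
is monic in $U$, its coefficients being the Chern classes of $E_\C$ as a representation of $G$. By our assumption on $\mathbb{F}$, every such $E$ has a Thom class in $H^*_{\Gb}(E, E - 0)$. Choices of orientation affect only signs, which will play no role.

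For a locally compact metrisable $\Gb$-space $X$, let $H^*_c(X) = \widetilde{H}^*_{\Gb}(X^+)$ be the reduced Borel cohomology of its one-point compactification. We use \v{C}ech cohomology, which agrees with singular cohomology on Conley indices because these have the homotopy type of finite $\Gb$-CW complexes. Classes in $H^*_c$ pull back along proper equivariant maps and extend by zero along inclusions of invariant open sets. Both operations are $H^*_{\Gb}$-linear and commute with restriction to closed invariant subsets.

If $s \colon X \to E$ is equivariant and $s^{-1}(0)$ is compact, the pullback of the Thom class defines a class $[s] \in H^{\dim E}_c(X)$. When $s$ is the inclusion of an invariant open neighbourhood $X$ of $0 \in E$, we write $\theta_X = [s]$. We use the following standard properties.
\begin{itemize}
\item[(T1)] The class $[s]$ is compatible with proper pullbacks and cross products. It is the extension by zero of $[s|_{X'}]$ for any invariant open set $X' \supseteq s^{-1}(0)$.
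\item[(T2)] The map $\xi \mapsto \xi \times \theta_E$ is an isomorphism $H^*_c(X) \to H^{*+\dim E}_c(X \times E)$.
\item[(T3)] On a subrepresentation $E' \subseteq E$, the Thom class of $E$ restricts to $\pm e(E/E')$ times that of $E'$. Consequently, if $s \colon E' \to E$ is an injective equivariant affine map which has a zero, and its linear part has cokernel $H$, then $[s] = \pm e(H) \theta_{E'}$.
\end{itemize}
For the last assertion, note that the zero of $s$ is fixed by $\Gb$, so it can be translated to the origin.

\subsection{The Seiberg--Witten flow}

Let $(Y,\s)$ be as in the introduction. Fix an invariant metric $g$, a splitting $G_\s \cong \Gb$ and an integer $m \ge 5$. Let $\cV$ be the $L^2_m$-completion of the Coulomb slice $i \ker(d^*) \oplus \Gamma(S)$, where $S$ is the spinor bundle. A {\em trajectory} is a continuous path in $\cV$ which solves the Seiberg--Witten flow equation
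\[
\dot{\gamma} = -l\gamma - q(\gamma),
\]
the derivative being taken in $L^2_{m-1}$. Here $l = (*d, D)$, where $D$ is the Dirac operator of the flat reference connection. The operator $l$ is self-adjoint with discrete spectrum, and it has no kernel on $\cV_\R$ because $b_1(Y)=0$. Of the non-linear term we need only know that $q \colon \cV \to \cV$ is smooth, equivariant, bounded on bounded sets and zero on $\cV_\R$. Reversing the orientation of $Y$ changes the signs of $l$ and $q$. See \cite{man} for this material.

We give $\cV$ the norm $\|y\| = \|(1+l^2)^{m/2} y\|_{L^2}$, for which the eigenspaces of $l$ are orthogonal. The spectral projections of $l$ are written $\Pi^{>\Lambda}, \Pi^{\le \Lambda}$ and so on, and the same superscripts denote their images.

For a positive integer $\mu$, let $\pi_\mu$ be the spectral projection for $(-\mu,\mu]$ and let $V$ be its image. Let $p_\mu$ be Manolescu's smoothing of $\pi_\mu$. It is a function of $l$ with values in $[0,1]$, equal to $1$ on $[-\mu+1,\mu-1]$ and to $0$ outside $(-\mu,\mu)$. Both $\pi_\mu$ and $p_\mu$ have norm at most $1$ and tend strongly to the identity.

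Let $B \subseteq V$ be the closed ball of radius $R$. The {\em approximate flow} $\varphi_t$ on $V$ is generated by $-(l + \chi\, p_\mu q)$, where $\chi$ is an invariant compactly supported cutoff equal to $1$ near $B$. On $V_\R$ it is the linear flow $\exp(-tl)$. If $R$ is large, and $\mu$ is large depending on $R$, then the set $\Inv(B)$ of points whose whole orbit lies in $B$ is contained in the interior of $B$ \cite[Proposition 3]{man}. By the same result, using a larger radius or an equivalent norm gives the same set once $\mu$ is large.

\subsection{The Conley index}

An {\em index pair} for $\Inv(B)$ is a pair of compact $\Gb$-invariant sets $L \subseteq N$ with three properties:
\begin{itemize}
\item[(i)] $\Inv(N-L) = \Inv(B)$, and this set lies in the interior of $N-L$;
\item[(ii)] a forward orbit starting in $N$ meets $L$ before it leaves $N$;
\item[(iii)] a forward orbit starting in $L$ stays in $L$ for as long as it stays in $N$.
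\end{itemize}
The based $\Gb$-homotopy type of $N/L$ is independent of the pair \cite{con,flo} and is called the Conley index. For $T>0$ define
\begin{equation}\label{eq:NO}
\begin{aligned}
N &= \{ y \in V \; | \; \|\varphi_t(y)\| \le R \text{ for } -T \le t \le T \}, \\
O &= \{ y \in N \; | \; \|\varphi_t(y)\| < R \text{ for } 0 \le t \le T \}.
\end{aligned}
\end{equation}

\begin{lemma}[Benci]\label{lem:pair}
For all large $T$, the set $N$ lies in the interior of $B$ and $(N, N-O)$ is an index pair. Hence the Conley index is $O^+$.
\end{lemma}
\begin{proof}
As $T$ grows, the compact sets $N$ decrease to $\Inv(B)$. This gives the first claim. The set $L = N-O$ is compact, and consists of those $y \in N$ with $\|\varphi_{t_0}(y)\| = R$ for some $t_0 \in [0,T]$.

The open set of $y$ with $\|\varphi_t(y)\|<R$ for $|t| \le T$ contains $\Inv(B)$ and is contained in $O \subseteq B$, which proves (i). If $t \ge 0$ is maximal with $\varphi_{[0,t]}(y) \subseteq N$, then $\|\varphi_{t+T}(y)\| = R$, so $\varphi_t(y) \in L$. This proves (ii). Finally let $y \in L$, with $t_0$ as above, and suppose $\varphi_{[0,t]}(y) \subseteq N$. No point of $N$ has norm $R$, so $t<t_0$. Thus $t_0 - t \in [0,T]$ and $\varphi_t(y) \in L$, which proves (iii).
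\end{proof}

\subsection{Fixed points and $\delta$-invariants}

Take $T$ as in Lemma \ref{lem:pair}. Write $O_\R = O \cap V_\R$ for the $S^1$-fixed set, and put $V^- = V_\R^{<0}$.

\begin{lemma}\label{lem:tau}
The map $\Pi^{<0} \colon O_\R \to V^-$ has compact zero set, and $H^*_c(O_\R)$ is freely generated over $H^*_G[U]$ by $\tau = [\Pi^{<0}]$. The set $O \cap V^-$ is an open neighbourhood of $0$ in $V^-$, on which $\tau$ restricts to $\theta_{O \cap V^-}$.
\end{lemma}
\begin{proof}
The flow decreases norms on $V_\R^{>0}$, so the zero set $O \cap V_\R^{>0}$ equals the compact set $N \cap V_\R^{>0}$. The flow increases norms on $V^-$, so $O \cap V^- = \{ y \in V^- \; | \; \|\varphi_T(y)\|<R \}$. On this set $\Pi^{<0}$ is the inclusion. This proves the last statement, and shows that $\tau \neq 0$ by (T1) and (T2).

The proof of Lemma \ref{lem:pair}, applied within $V_\R$, shows that $O_\R^+$ is the Conley index of the origin for the hyperbolic linear flow $\exp(-tl)$. This index is $(V^-)^+$. So $H^*_c(O_\R)$ is free on one generator of degree $\dim V^-$, and any non-zero class of that degree is a generator.
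\end{proof}

The following is the definition of \cite[Sections 3.5 and 3.7]{bh}, with the degree shifts written out. Put
\[
n(Y,\s,g) = \tfrac12 \left( \eta(D) - \dim_\C \ker D \right) - \tfrac18 \eta_{sign}(g), \qquad \nu(Y) = \rk V^{\le 0} + n(Y,\s,g),
\]
where $\eta(D)$ and $\eta_{sign}(g)$ are the eta invariants of the Dirac and signature operators, with the conventions of \cite{bh}.

\begin{definition}\label{def:delta}
Let $c \in H^*_G$ be homogeneous and non-zero. Let $k_c(Y)$ be the least $k$ for which some homogeneous $\xi \in H^*_c(O)$ satisfies
\[
\xi|_{O_\R} = (c\,U^k + \text{lower powers of } U) \, \tau,
\]
and set
\[
\delta_{G,c}(Y,\s) = k_c(Y) - \nu(Y).
\]
For an arbitrary non-zero $c$, take the maximum over its non-zero homogeneous components.
\end{definition}

Such a $k$ exists by the localisation theorem. The numbers $k_c(Y)$ and $\nu(Y)$ depend on $g$ and $\mu$, and their difference is the invariant of \cite{bh}. We also allow $Y = \emptyset$. Then $\cV=0$, $O$ is a point, $\nu(\emptyset) = 0$ and $\delta_{G,c}(\emptyset) = 0$ for all $c \ne 0$.

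\section{The Seiberg--Witten equations on a cobordism}\label{sec:cobordism}

\subsection{The equations}\label{sec:equations}

Let $W$, $G$, $\s$ and $e$ be as in Theorem \ref{thm:main}, with $e \neq 0$. Write $\partial W = \overline{Y}_1 \cup Y_2$, where each $Y_i$ is connected or empty. Objects attached to $Y_i$ carry the subscript $i$. Choose an invariant metric which is a product near the boundary. Since $G_\s$ is trivial, $\Gb$ acts on the spinor bundles $S^\pm$, with $S^1$ acting by scalars. Choose an invariant spin$^c$-connection $\widehat{A}$ which is pulled back from the flat reference connections near the boundary. We do not assume that $W$ is connected.

Let $\cE$ be the space of $L^2_{m+1/2}$ pairs $(a,\phi)$, where $\phi$ is a positive spinor and $a$ is an imaginary $1$-form in the double Coulomb gauge of \cite{kha}:
\[
d^*a = 0, \qquad d^*(a|_{Y_i}) = 0, \qquad \int_{Y_i} *a = 0.
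\]
Let $\cF$ be the space of $L^2_{m-1/2}$ sections of $i\Lambda^+ \oplus S^-$. We give both spaces invariant Hilbert norms. Restriction to the boundary defines bounded linear maps $r_i \colon \cE \to \cV_i$. The Seiberg--Witten map is $SW = \widehat{D} + Q \colon \cE \to \cF$, where
\[
\widehat{D}(a,\phi) = (d^+a, D_{\widehat{A}}\phi), \qquad Q(a,\phi) = (F^+_{\widehat{A}} - \sigma(\phi,\phi), \; a \cdot \phi)
\]
and $\sigma$ is the usual quadratic term. By Sobolev multiplication and Rellich's lemma, $Q$ is continuous and takes bounded sets to relatively compact sets. All these maps are $\Gb$-equivariant.

We now state the two analytic facts that we quote. Neither involves $G$ or finite dimensional approximation.

{\bf (A) The index theorem} (\cite{aps}, \cite[Proposition 2]{kha}). {\em The operator
\[
\cD = (\widehat{D}, \; \Pi^{\ge 0} r_1, \; \Pi^{\le 0} r_2) \colon \cE \to \cF \oplus \cV_1^{\ge 0} \oplus \cV_2^{\le 0}
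\]
is Fredholm. Its part $\cD_\R$ on forms has index $-b_+(W)$. Its part on spinors, the Dirac operator with Atiyah--Patodi--Singer boundary conditions, has complex index}
\[
\delta(W,\s) + n(Y_2,\s,g) - n(Y_1,\s,g) - \dim_\C \ker D_1.
\]

{\bf (B) The a priori bound} (\cite[Proposition 1]{man}, \cite[Corollary 2]{kha}). {\em There is a constant $R_0$ with the following properties.
\begin{itemize}
\item[(B1)] Every bounded trajectory $\gamma \colon \R \to \cV_i$ satisfies $\|\gamma(t)\| < R_0$ for all $t$.
\item[(B2)] Let $x \in \cE$ satisfy $SW(x)=0$, and let $\gamma_1 \colon (-\infty,0] \to \cV_1$ and $\gamma_2 \colon [0,\infty) \to \cV_2$ be bounded trajectories with $\gamma_i(0) = r_i x$. Then $\|x\| < R_0$, and $\|\gamma_i(t)\| < R_0$ for all $t$.
\end{itemize}}

Bounded trajectories have finite type and finite energy, as the references require. Statement (B) is the usual compactness theorem for the Seiberg--Witten equations \cite{km}, expressed in our gauge. For disconnected $W$ both facts are applied to each component. On a closed component they are the Atiyah--Singer theorem and the compactness of the moduli space.

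\subsection{The reducible solution}

\begin{lemma}\label{lem:forms}
The operator $\cD_\R$ is injective, and its cokernel is isomorphic to $H^+$ as a representation of $G$. Moreover there is an $x_0 \in \cE_\R$ with $\cD x_0 = (-Q(0),0,0)$.
\end{lemma}
\begin{proof}
We drop the factor $i$ from forms. Since $H^2(W,\partial W;\R) \cong H^2(W;\R)$, we can represent the classes of $H^+$ by closed forms $\omega$ supported in the interior of $W$. We choose the representatives linearly and, by averaging, equivariantly.

Suppose that $\cD_\R a = (\omega^+,0,0)$ for one of these forms. Then $\omega - da$ is anti-self-dual, so Stokes' theorem gives
\[
-\|\omega - da\|_{L^2}^2 = \int_W (\omega - da)^2 = [\omega]^2 + \langle r_2 a, l\, r_2 a \rangle_{L^2} - \langle r_1 a, l\, r_1 a \rangle_{L^2}.
\]
We have $[\omega] \in H^+$, $r_2 a \in \cV_2^{>0}$ and $r_1 a \in \cV_1^{<0}$. Each of the three terms on the right, taken with its sign, is therefore non-negative, and so all of them vanish. Hence $\omega = 0$, $r_1a = 0$, $r_2 a = 0$ and $da=0$. As $b_1(W)=0$, we can write $a = du$ with $u$ constant on each $Y_i$. The gauge conditions now give $\|a\|^2_{L^2} = \int_{\partial W} u \, {*a} = 0$.

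Thus $\cD_\R$ is injective and $[\omega] \mapsto (\omega^+,0,0)$ embeds $H^+$ in its cokernel. By (A) the embedding is an isomorphism. Finally, $H^+$ has no non-zero invariant vector, because $e \neq 0$. The invariant element $(-Q(0),0,0)$ therefore vanishes in the cokernel.
\end{proof}

From now on we fix $R$, large enough for Section \ref{sec:delta} and greater than $R_0$, $\|x_0\|$, $\|r_1x_0\|$ and $\|r_2x_0\|$.

\subsection{Finite dimensional approximation}

Choose an increasing sequence of finite dimensional invariant subspaces $F_\mu \subset \cF$ which contain $Q(0)$ and have dense union. Let $P_\mu$ be the orthogonal projection to $F_\mu$, and put
\[
E = \cD^{-1}(F_\mu \oplus V_1^{\ge 0} \oplus V_2^{\le 0}), \qquad F = F_\mu \oplus V_1.
\]
For large $\mu$, the space $F_\mu \oplus V_1^{\ge 0} \oplus V_2^{\le 0}$ maps onto the cokernel of $\cD$. The map of finite dimensional representations
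\begin{equation}\label{eq:D}
\cD \colon E \to F_\mu \oplus V_1^{\ge 0} \oplus V_2^{\le 0}
\end{equation}
then has the same kernel and cokernel as $\cD$. Since $\rk V_1^{\ge 0} = \rk V_1 - \rk V_1^{\le 0} + \dim_\C \ker D_1$, the index formula in (A) becomes
\begin{equation}\label{eq:rank}
\rk E - \rk F = \delta(W,\s) + \nu(Y_2) - \nu(Y_1).
\end{equation}

For each large $\mu$, choose $T = T_\mu \ge \mu$ such that Lemma \ref{lem:pair} holds for both $Y_1$ and $Y_2$. A point $(y,x) \in V_1 \times E$ determines two orbit segments
\[
\gamma_1(t) = \varphi_{T+t}(y) \quad (-2T \le t \le 0), \qquad \gamma_2(t) = \varphi_t(\pi_\mu r_2 x) \quad (0 \le t \le 2T).
\]
Define equivariant maps $f \colon V_1 \times E \to F$ and $h \colon V_1 \times E \to V_2$ by
\[
f(y,x) = \left( P_\mu SW(x), \; \pi_\mu r_1 x - \gamma_1(0) \right), \qquad h(y,x) = \gamma_2(T).
\]
Thus $y$ and $h$ are the midpoints of the two segments, and $f$ measures the failure of $(\gamma_1, x, \gamma_2)$ to solve the approximate equations. Let $K$ be the compact set
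\[
K = \{ (y,x) \in N_1 \times E \; | \; \|x\| \le R, \ \|f(y,x)\| \le 1/\mu, \ h(y,x) \in N_2 \}.
\]
The conditions $y \in N_1$ and $h \in N_2$ say exactly that both segments have norm at most $R$ throughout.

\begin{proposition}\label{prop:strict}
If $\mu$ is large, then every $(y,x) \in K$ satisfies
\[
\|x\| < R, \qquad \|\gamma_1(-t)\| < R, \qquad \|\gamma_2(t)\| < R \qquad (0 \le t \le T).
\]
\end{proposition}
\begin{proof}
Suppose that there are counterexamples $(\gamma_1^\mu, x^\mu, \gamma_2^\mu)$ for a sequence $\mu \to \infty$. We pass to subsequences without changing notation.

Let $C$ bound $\|q\|$ on the balls of radius $R$ in $\cV_1$ and $\cV_2$. An orbit segment $\gamma \colon [t_0,t_1] \to B_i$ satisfies $\|\dot{\gamma} + l \gamma\| \le C$. Variation of constants, forwards from $t_0$ and backwards from $t_1$, gives for every $\Lambda>0$
\begin{equation}\label{eq:tails}
\begin{aligned}
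\|\Pi^{>\Lambda} \gamma(t)\| &\le \exp(-\Lambda(t-t_0)) \, \|\Pi^{>\Lambda}\gamma(t_0)\| + C/\Lambda, \\
\|\Pi^{<-\Lambda} \gamma(t)\| &\le \exp(-\Lambda(t_1-t)) \, \|\Pi^{<-\Lambda}\gamma(t_1)\| + C/\Lambda.
\end{aligned}
\end{equation}
Recall that a bounded subset of $\cV_i$ is relatively compact if and only if $\Pi^{>\Lambda}$ and $\Pi^{<-\Lambda}$ tend to zero uniformly on it as $\Lambda \to \infty$.

{\em Convergence on $W$.} Applying (\ref{eq:tails}) from the outer endpoints $\mp 2T_\mu$, we get
\begin{equation}\label{eq:outer}
\|\Pi^{>\Lambda} \gamma^\mu_1(-t)\|, \ \|\Pi^{<-\Lambda} \gamma^\mu_2(t)\| \le R \exp(-\Lambda) + C/\Lambda \qquad (0 \le t \le 2T_\mu - 1).
\end{equation}
In particular the sequences $\Pi^{\ge 0}\gamma_1^\mu(0)$ and $\Pi^{\le 0}\gamma_2^\mu(0)$ are relatively compact. So is $P_\mu Q(x^\mu)$, because $Q(x^\mu)$ is relatively compact and $P_\mu \to 1$ strongly. Since $x^\mu \in E$ and $\|f\| \le 1/\mu$, the element $\cD x^\mu$ differs from
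\[
\left( -P_\mu Q(x^\mu), \; \Pi^{\ge 0}\gamma_1^\mu(0), \; \Pi^{\le 0}\gamma_2^\mu(0) \right)
\]
by at most $1/\mu$ in norm. We may thus assume that $\cD x^\mu$ converges. As $\cD$ is Fredholm and $x^\mu$ is bounded, we may assume that $x^\mu \to x$ in $\cE$. From $\|f\| \le 1/\mu$ and the definition of $\gamma_2^\mu$, it follows that $SW(x)=0$ and $\gamma_i^\mu(0) \to r_i x$.

{\em Convergence on the ends.} Applying (\ref{eq:tails}) from the inner endpoint $0$, we get
\begin{align*}
\|\Pi^{<-\Lambda} \gamma_1^\mu(-t)\| &\le \|\Pi^{<-\Lambda} \gamma_1^\mu(0)\| + C/\Lambda, \\
\|\Pi^{>\Lambda} \gamma_2^\mu(t)\| &\le \|\Pi^{>\Lambda} \gamma_2^\mu(0)\| + C/\Lambda.
\end{align*}
The sequences $\gamma_i^\mu(0)$ converge, so the right hand sides tend to zero uniformly in $\mu$ as $\Lambda \to \infty$. Together with (\ref{eq:outer}), this shows that the paths $\gamma_i^\mu$, restricted to $|t| \le 2T_\mu - 1$, all lie in one compact subset of $\cV_i$. Their derivatives are uniformly bounded in $L^2_{m-1}$. On a compact subset of $\cV_i$ the identity map from the $L^2_{m-1}$ metric to the $L^2_m$ metric is uniformly continuous, so the restricted paths are uniformly equicontinuous in $\cV_i$. The Arzel\`a--Ascoli theorem therefore applies to them and to their time translates. Every locally uniform limit is a bounded trajectory, as one sees by passing to the limit in the integrated flow equation in $L^2_{m-1}$.

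{\em Conclusion.} We may assume that $\gamma_i^\mu$ converges locally uniformly to a bounded half-trajectory $\gamma_i$ with $\gamma_i(0) = r_ix$. By (B2) we have $\|x\|<R$, so $\|x^\mu\|<R$ for large $\mu$. The counterexamples must therefore satisfy $\|\gamma_i^\mu(t_\mu)\| = R$ for some fixed $i$ and some $|t_\mu| \le T_\mu$. If a subsequence of $t_\mu$ has a finite limit $t$, then $\|\gamma_i(t)\|=R$, contrary to (B2). Otherwise $|t_\mu|$ and $2T_\mu - 1 - |t_\mu|$ both tend to infinity. A subsequence of $\gamma_i^\mu(t_\mu + \cdot)$ then converges to a bounded trajectory $\gamma \colon \R \to \cV_i$ with $\|\gamma(0)\| = R$, contrary to (B1).
\end{proof}

\section{Equivariant Fr{\o}yshov inequality}\label{sec:proof}

\begin{theorem}\label{thm:general}
Under the hypotheses of Theorem \ref{thm:main}, write $\partial W = \overline{Y}_1 \cup Y_2$ with each $Y_i$ connected or empty. If $ce \neq 0$, then
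\[
\delta_{G,ce}(Y_1,\s) + \delta(W,\s) \le \delta_{G,c}(Y_2,\s).
\]
\end{theorem}

This contains part (2) of Theorem \ref{thm:main}. Since $\delta(\overline{W},\s) = -\delta(W,\s)$, the two inequalities of part (1) are the cases $(Y_1,Y_2) = (\emptyset, Y)$ and $(Y_1,Y_2) = (\overline{Y},\emptyset)$.

\begin{proof}
Each non-zero homogeneous component of $ce$ is $c'e$ for a homogeneous component $c'$ of $c$. By Definition \ref{def:delta} we may therefore assume that $c$ is homogeneous. Fix $\mu$ large enough for the results of Sections \ref{sec:delta} and \ref{sec:cobordism}.

{\em The map.} Let $\Delta \subseteq F$ be the open ball of radius $1/\mu$, and define
\[
\Omega = \{ (y,x) \in K \; | \; f(y,x) \in \Delta, \ h(y,x) \in O_2 \}.
\]
The map $\Psi = (f,h) \colon \Omega \to \Delta \times O_2$ is proper, since the preimage of a compact set is closed in $K$. On the other hand, Proposition \ref{prop:strict} and (\ref{eq:NO}) show that
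\[
\Omega = \{ (y,x) \in O_1 \times E \; | \; \|x\|<R, \ f(y,x) \in \Delta, \ \|\gamma_2(t)\|<R \text{ for } 0 \le t \le 2T \}.
\]
Hence $\Omega$ is open in $O_1 \times E$. Let $j_!$ denote extension by zero from $\Omega$ to $O_1 \times E$.

Choose a homogeneous $\xi_2 \in H^*_c(O_2)$ which restricts on the $S^1$-fixed set to $\alpha_2 \tau_2$, where $\alpha_2 \in H^*_G[U]$ has leading term $c\,U^{k_c(Y_2)}$. By (T2) there is a homogeneous $\xi_1 \in H^*_c(O_1)$ such that
\begin{equation}\label{eq:xi}
\xi_1 \times \theta_E = j_! \Psi^*(\theta_\Delta \times \xi_2).
\end{equation}
Write its restriction to the $S^1$-fixed set as $\alpha_1 \tau_1$.

{\em The map on fixed points.} Put $Z = V_1^- \oplus E_\R$ and consider $s = (f, \Pi^{<0}h) \colon Z \to F_\R \oplus V_2^-$. On forms the flows are linear and $Q$ is constant, so $s$ is the affine map
\[
s(y,x) = \left( \widehat{D}x + Q(0), \ \ \pi_\mu r_1 x - \exp(-Tl) y, \ \ \exp(-Tl) \Pi^{<0} r_2 x \right).
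\]
Its linear part sends $V_1^- \subseteq Z$ isomorphically to the summand $V_1^- \subseteq F_\R$. The induced map on the quotients by $V_1^-$ is the real part of (\ref{eq:D}), followed by the automorphism $\exp(-Tl)$ of $V_2^-$. By Lemma \ref{lem:forms}, the linear part of $s$ is injective with cokernel $H^+$.

The element $x_0$ of Lemma \ref{lem:forms} lies in $E_\R$ and has $r_1x_0 \in \cV_1^{<0}$ and $r_2x_0 \in \cV_2^{>0}$. So $s$ vanishes at the point $(\exp(Tl)\pi_\mu r_1x_0, \, x_0)$ of $Z$. The two segments determined by this point are $\gamma_i(t) = \exp(-tl)\pi_\mu r_i x_0$, whose norms are at most $\|r_ix_0\|<R$. Also $\|x_0\|<R$. The unique zero of $s$ therefore lies in $\Omega$.

{\em The polynomial identity.} The set $X = (O_1 \cap V_1^-) \times E_\R$ is closed in $O_1 \times E$, and by Lemma \ref{lem:tau} it is an open neighbourhood of $0$ in $Z$. We restrict both sides of (\ref{eq:xi}) to $X$ and then extend by zero to $Z$. By Lemma \ref{lem:tau}, (T1) and (T3), the left side becomes
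\[
\pm \alpha_1 \, e(E_\C) \, \theta_Z.
\]
For the right side, note that $\Psi$ maps $\Omega \cap X$ into the $S^1$-fixed set of $\Delta \times O_2$. There $\theta_\Delta \times \xi_2$ restricts to $\pm \alpha_2 \, e(F_\C) \, [\mathrm{id} \times \Pi^{<0}]$, whose pullback is $\pm \alpha_2 \, e(F_\C) \, [s|_{\Omega \cap X}]$. The set $\Omega \cap X$ is open in $Z$ and contains the zero of $s$. By (T1) and (T3), the right side becomes
\[
\pm \alpha_2 \, e(F_\C) \, [s] = \pm \alpha_2 \, e(F_\C) \, e \, \theta_Z.
\]
Since $\theta_Z$ freely generates $H^*_c(Z)$, we conclude that
\[
\alpha_1 \cdot e(E_\C) = \pm \, \alpha_2 \cdot e \cdot e(F_\C) \quad \text{in } H^*_G[U].
\]

The polynomials $e(E_\C)$ and $e(F_\C)$ are monic of degrees $\rk E$ and $\rk F$, and $ce \neq 0$. Hence $\alpha_1$ has leading coefficient $\pm ce$ and degree $k_c(Y_2) + \rk F - \rk E$ in $U$. Using $\pm \xi_1$ in Definition \ref{def:delta}, and then (\ref{eq:rank}), we obtain
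\[
k_{ce}(Y_1) \le k_c(Y_2) + \rk F - \rk E = k_c(Y_2) - \nu(Y_2) + \nu(Y_1) - \delta(W,\s).
\]
This is the required inequality.
\end{proof}

\end{document}
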